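# Mean Field Law for the Onset of Free-Free Convection at Arbitrary Aspect Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-dimensional Rayleigh-Bénard convection between free-free boundaries at small reduced Rayleigh number $\epsilon$. We prove that the Nusselt number $N$ obeys the mean field law $\bar g\,(N-1)=\epsilon-\xi_0^2\,\overline{(k-k_c)^2}+O(\epsilon^{1+\beta})$ for some $\beta>0$. Here $\overline{(k-k_c)^2}$ is the second moment of the structure factor about the critical wavenumber, and $\bar g$ is an explicit fourth moment of the pattern. We also prove that the vortex energy is $O(\epsilon^{2+\beta})$. Both results hold for every Prandtl number and every weak solution of the full Boussinesq equations, however chaotic, with constants independent of the size of the system.

---

Spatiotemporal chaos (STC) appears in driven systems that are much wider than their correlation length [1]. Such a state has no periodic pattern to expand around, and its amplitude need not be small everywhere when its average is small. Most of what is known about it therefore comes from experiments, simulations, model equations and statistical closures. One would like to know which of the resulting laws follow from the equations of motion.

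Rayleigh-Bénard convection with free-free boundaries is a natural test. The mean flow is undamped at long wavelengths, and for Prandtl numbers $\sigma<0.543$ it destabilizes all rolls at onset [2,3]. Xi, Li and Gunton [4] simulated the case $\sigma=0.5$ at aspect ratio $60$ and found a continuous transition from conduction to STC. They measured a convective current $N-1\simeq\epsilon/1.23$, a correlation length $\xi\simeq0.78\,\epsilon^{-1/2}$ and a vortex energy $\Omega\sim\epsilon^{5/2}$. They explained the first result by equally exciting all modes on the critical circle, with the couplings of Refs. [5]. They later included the spectral width, using a generalized Swift-Hohenberg model and a random phase approximation [6]. In that model the mean flow drops out of the energy balance of the pattern identically. In the fluid it does not.

Rigorous results are more limited. The power integrals of Howard and Busse [7] hold at any aspect ratio, but give only inequalities, such as $N-1\le C\epsilon$ and $\Omega\le C\epsilon(N-1)$. They allow the mean flow to absorb a fixed fraction of the power released by the instability. Recent improvements of such bounds concern large Rayleigh numbers [8]. Approximation theorems for amplitude equations [9] treat suitably prepared solutions over finite times.

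In this paper we prove the mean field law, as an equality with a power-law remainder, for the long-time averages of all solutions in all periodic cells. We assume no closure, regularity or pointwise smallness. The main step is to show that the mean flow absorbs at most a fraction $O(\epsilon^\beta)$ of the available power, which improves the bound on $\Omega$ by a power of $\epsilon$. The exponent $\beta$ is small, and we do not reach the measured value $5/2$. Nor do we prove that a given solution is chaotic.

The dimensionless Boussinesq equations for the velocity $\mathbf u$, with vertical component $w$, and the temperature deviation $\theta$ are
$$
\begin{aligned}
&\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=-\nabla p+\sigma\theta\,\mathbf e_z+\sigma\nabla^2\mathbf u,\qquad \nabla\cdot\mathbf u=0,\\
&\partial_t\theta+\mathbf u\cdot\nabla\theta=\nabla^2\theta+Rw .
\end{aligned}\tag{1}
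$$
The plates $z=0,1$ are stress-free and isothermal. The horizontal variable $x$ ranges over an arbitrary flat two-dimensional torus. By reflection this includes rectangular boxes with free-slip insulating sidewalls, but not the no-slip sidewalls of Ref. [4]. We write $R=R_c(1+\epsilon)$ and
$$
R_c=\frac{27\pi^4}4,\qquad k_c=\frac\pi{\sqrt2},\qquad \xi_0^2=\frac8{3\pi^2},\qquad \tau_0=\frac{2(1+\sigma)}{3\pi^2\sigma}.
$$

A solution means a global Leray-Hopf weak solution of bounded energy with $|\theta|\le2R$. For bounded initial temperature, the maximum principle gives this bound after a finite time. We use $\langle\cdot\rangle$ for the average over volume and infinite time, with a fixed generalized limit if the ordinary one does not exist. We put $\|F\|=\langle|F|^2\rangle^{1/2}$.

The convective current is $J=N-1=\langle w\theta\rangle/R$, and the vortex energy is $\Omega=\langle\omega_z^2\rangle$, where $\omega_z$ is the vertical vorticity. Let $\theta_1$ be the coefficient of $\sin\pi z$ in $\theta$. Its normalized, time-averaged power spectrum is the structure factor, whose moments we denote by a bar. As in Ref. [4], $\xi^{-2}$ is the variance of $k=|\mathbf k|$, so that
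$$
\overline{(k-k_c)^2}=\xi^{-2}+(\bar k-k_c)^2 .
$$
The order parameter $\Theta$ is $\theta_1$ passed through any fixed smooth, real, radial band-pass filter that does not vanish at $k_c$. We define
$$
\bar g=\frac{\langle\Theta^2\,G(-\nabla^2/4k_c^2)\,\Theta^2\rangle}{\langle\Theta^2\rangle^2},\tag{2}
$$
where $G$ is the coupling function of weakly nonlinear theory [5],
$$
G(r)=8(1-r)^2\,\frac{2(r+2)^2+9r\sigma^{-1}+6r(r+2)\sigma^{-2}}{16(r+2)^3-27r}.\tag{3}
$$

**Theorem.** *For every $\sigma>0$ there are positive $\beta,\epsilon_0,C$, depending only on $\sigma$ and the filter, such that for $0<\epsilon\le\epsilon_0$, every cell and every solution with $J>0$,*
$$
\Big|\,\bar g\,J-\epsilon+\xi_0^2\big[\xi^{-2}+(\bar k-k_c)^2\big]\Big|\le C\epsilon^{1+\beta},\tag{4}
$$
$$
\Omega\le C\epsilon^{1+\beta}J .\tag{5}
$$

We first discuss what this says about the transition. Since $G\ge0$ and $G(0)=1/2$, we have $\bar g\ge1/2$. Equation (4) thus contains the bounds $J\le2\epsilon+o(\epsilon)$ and $\xi\ge(\xi_0-o(1))\epsilon^{-1/2}$, and (5) gives $\Omega=O(\epsilon^{2+\beta})$.

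In the other direction, $\bar g$ is at most a constant times the flatness $\langle\Theta^4\rangle/\langle\Theta^2\rangle^2$. Any family of states with bounded flatness therefore satisfies
$$
c\,\epsilon\le J+\overline{(k-k_c)^2}\le C\epsilon .\tag{6}
$$
Its current is of mean field order $\epsilon$ if and only if $\overline{(k-k_c)^2}$ stays below the marginal value $\epsilon/\xi_0^2$ by a fixed factor. Within this class, the amplitude $0.78>\xi_0=0.52$ measured in Ref. [4] would force the linear growth of the current, provided $\bar k-k_c=o(\epsilon^{1/2})$.

If the fourth moments are those of an isotropic Gaussian field, (2) reduces to $G(0)+(2/\pi)\int_0^\pi G(\cos^2\frac\varphi2)\,d\varphi$. This is the constant of Ref. [4], equal to $1.2313$ for $\sigma=0.5$. The formula $J=\epsilon/\bar g$ of that paper omits a term of the same order, as its authors later noted [6]. Their amended formula, Eq. (35) of Ref. [6], carries an extra factor $2$, which (4) excludes for Gaussian moments. If the two measured amplitudes persist as $\epsilon\to0$ in periodic cells, (4) requires $\bar g<0.69$, so the chaotic state must be far from Gaussian.

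We now turn to the proof. We derive separate balances for the second harmonic and for the critical mode, and compare them with the energy inequality. Two obstacles arise.

The first is that the mean flow exchanges energy with the pattern. We remove this exchange by weighting the wavenumbers, in the spirit of wave action [10]. The second is that rare regions of large amplitude might carry much of the dissipation. We control them with a nonquadratic auxiliary functional [11], built by Moreau's regularization [12].

We write $A\lesssim B$ for $A\le CB$, with $C$ depending only on $\sigma$ and the filter, and we take $\epsilon$ small. Horizontal Fourier multipliers are denoted by their symbols. For a field on the layer, $|Y(x)|$ is its $L^2$ norm in $z$. We put $K=(1+|x|)^{-200}$. A positive function $F$ is *temperate* if $F(x)\lesssim(1+|x-x'|)^CF(x')$. In estimates, such a factor can be moved through any rapidly decaying kernel.

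We begin with the energy balance. For $\Psi=(\mathbf u,\vartheta)$, with $\vartheta=(\sigma/R)^{1/2}\theta$, Eq. (1) reads $\partial_t\Psi+L\Psi+\mathcal P(\mathbf u\cdot\nabla\Psi)=0$. Here $\mathcal P$ is the Leray projection and $L$ is self-adjoint.

Expand the horizontal velocity in $\cos n\pi z$, and $w,\vartheta$ in $\sin n\pi z$. For $n\ge1$ put $\kappa^2=k^2+n^2\pi^2$. Then $L$ equals $\sigma\kappa^2$ on the toroidal velocity, and on the poloidal velocity and temperature it equals
$$
\begin{pmatrix}\sigma\kappa^2&-\sqrt{\sigma R}\,k/\kappa\\-\sqrt{\sigma R}\,k/\kappa&\kappa^2\end{pmatrix}.\tag{7}
$$
All these eigenvalues are $\gtrsim\kappa^2$, except the lower $n=1$ eigenvalue $\lambda(k)$ in the annulus $\mathcal A=\{|k-k_c|\le k_c/4\}$. This one has its minimum at $k_*=k_c+O(\epsilon)$, and on $\mathcal A$
$$
\lambda=\Lambda^2-\epsilon',\qquad \epsilon'=\frac\epsilon{\tau_0}+O(\epsilon^2),\qquad
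\Lambda=\frac{\xi_0}{\sqrt{\tau_0}}(k-k_*)\big[1+O(\epsilon+|k-k_*|)\big].\tag{8}
$$
We extend $\Lambda$ smoothly, without further zeros, to be constant for small and for large $k$.

Let
$$
\mathcal Ea=(\nabla\alpha a\,\cos\pi z,\ e_wa\,\sin\pi z,\ e_\vartheta a\,\sin\pi z)
$$
be the normalized critical eigenvector with amplitude $a$. The real radial multipliers $\alpha,e_w,e_\vartheta$ are cut off smoothly outside a small neighborhood of $\mathcal A$. We decompose orthogonally,
$$
\Psi=\mathbf U+Y+\Psi_o,\qquad\Psi_o=\mathcal Ea+Z.\tag{9}
$$
Here $\mathbf U$ is the mean flow ($n=0$), $Y$ contains the other even $n$, $a$ has spectrum in $\mathcal A$, and $Z$ is the rest of the odd part. With $y=L^{1/2}Y$, the energy inequality becomes
$$
I+\sigma\|\nabla\mathbf U\|^2+\|y\|^2+\langle Z\cdot LZ\rangle+\|\Lambda a\|^2=\epsilon'\|a\|^2,\qquad I\ge0,\tag{10}
$$
where $I$ is a possible energy defect. Each term on the left is $\lesssim\mathcal D$, where
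$$
\mathcal D=\epsilon\|a\|^2 .
$$
It follows that $J=j\|a\|^2(1+O(\epsilon^{1/2}))$ with $j=e_w(k_*)^2/3\pi^2$. We shall show that
$$
X=\|\nabla\mathbf U\|^2+\langle Z\cdot LZ\rangle+\|\Lambda^2a\|^2+\epsilon\mathcal D
$$
is much smaller than $\mathcal D$.

The mean flow itself may be large in a wide cell. It will enter only through $D_t=\partial_t+\mathbf U\cdot\nabla$ and through commutators. If a multiplier $M$ has kernel $K_M$, then
$$
[M,\mathbf U\cdot\nabla]F(x)=\int\nabla K_M(x-x')\cdot\big(\mathbf U(x')-\mathbf U(x)\big)F(x')\,dx',\tag{11}
$$
and the difference is an integral of $\nabla\mathbf U$ along a segment.

We also need a bounded version of $a$. Fix a smooth radial $\chi$ supported in $\mathcal A$, with $\chi(k_*)=1$ and $0\le\chi\le1-c\Lambda^2$. Put $f=(\chi/e_\vartheta)\vartheta_1$ and $Z'=\Psi_o-\mathcal Ef$. Then
$$
|f|\lesssim1,\qquad\|f-a\|^2+\|Z'\|^2\lesssim X,\qquad\|D_tf\|^2\lesssim\mathcal D.\tag{12}
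$$
The second bound uses $1-\chi\lesssim\Lambda^2$. For the third, filter the temperature equation. The linear term has norm $\lesssim\|\lambda a\|+\|Z\|$, and the commutator has norm $\lesssim\|\nabla\mathbf U\|$. The flux $(\mathbf u-\mathbf U)\vartheta$ contributes $\lesssim\|Y\|+\|Z'\|$, because $\vartheta$ and $\mathcal Ef$ are bounded and two odd modes cannot force $n=1$.

Next we identify the second harmonic. Let $B(F)$ be the $n=2$ part of the projected self-advection of $\mathcal EF$. On the circle $k=k_*$ we have $2|\nabla F|^2=(\nabla^2+2k_*^2)F^2$. Substitution gives $B(F)=B_0F^2$, where at wave vector $\mathbf p$
$$
B_0=\pi e_w(1-r)\,\mathcal P\big[(0,\ (1+\pi^2/k_*^2)e_w,\ e_\vartheta)\sin2\pi z\big],\qquad r=\frac{p^2}{4k_*^2}.\tag{13}
$$
Here $e_w$ and $e_\vartheta$ are evaluated at $k_*$. For general band-limited $F$, the symmetrized symbol of $B(F)-B_0F^2$ vanishes when both wavenumbers equal $k_*$. This difference is therefore a smooth bilinear multiplier acting on $F$ and $\Lambda F$.

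Put $\mathcal Q=-L^{-1/2}B_0\chi_1$, where $\chi_1$ is a smooth cutoff equal to $1$ for $p\le4k_c$. At onset $e_w^2=2/[3(1+\sigma)]$ and $e_\vartheta=\sqrt{3\sigma}\,e_w$. In the basis of (7), the vector (13) is then
$$
\pi e_w^2(1-r)\Big(3\sqrt{r/(r+2)},\ \sqrt{3\sigma}\Big).
$$
Inverting (7) with $n=2$ and $\kappa^2=2\pi^2(r+2)$, and including the vertical average $1/2$, gives
$$
|\mathcal Q(\mathbf p)|^2=\tfrac34\sigma e_w^4G(r)+O(\epsilon)=(j/\tau_0)G(r)+O(\epsilon)\qquad(p\le4k_c).\tag{14}
$$

Choose a nonzero Schwartz kernel $K_0\ge0$ with spectrum in $p\le k_c$, where $\mathcal Q$ does not vanish. Then $K_0*F$ is a smooth multiplier applied to $\mathcal QF$, and $K\lesssim K*K_0$. Hence
$$
K*F\lesssim K*|\mathcal QF|\qquad\text{for }F\ge0.\tag{15}
$$

Let $q=\mathcal Qf^2$ and $\tilde y=\chi_2y$, where $0\le\chi_2\le1$ is a smooth cutoff equal to $1$ on the support of $\chi_1$. For $0<\delta_1\le\infty$ define the temperate functions
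$$
f_*=(K*f^2)^{1/2},\qquad h_1=(1+f_*^2/\delta_1^2)^{-1}.
$$
The balance of the second harmonic is
$$
|\langle h_1(\tilde y-q)\cdot q\rangle|\lesssim\big(\mathcal D^{1/2}+\|f^2\|\big)\,\big\|h_1f_*(|Y|+|Z'|+|\Lambda f|)\big\|.\tag{16}
$$

To prove it, test (1) with $T=L^{-1/2}\chi_2\mathcal P(h_1q)$. This field is band-limited, bounded and Lipschitz in time, so it is admissible. Writing $\mathbf u_Y$ for the velocity in $Y$, we obtain
$$
\langle h_1\tilde y\cdot q\rangle=\langle Y\cdot D_tT\rangle-\langle T\cdot(\mathbf u_Y\cdot\nabla\mathbf U)\rangle+\langle(\Psi-\mathbf U)\cdot((\mathbf u-\mathbf U)\cdot\nabla T)\rangle .
$$
By (11), (12) and Cauchy-Schwarz, $|D_tq|+|D_tf_*^2|\lesssim f_*g$ for a function $g$ with $\|g\|^2\lesssim\mathcal D$. Also $|q|\,|D_th_1|\lesssim h_1|D_tf_*^2|$. Thus $|D_tT|\lesssim h_1f_*g$ for another such $g$, while $|T|+|\nabla T|\lesssim h_1f_*^2$. This bounds the first two terms.

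In the last term, products of an even and an odd mode vanish. The product of $\mathcal Ef$ with itself gives $\langle h_1|q|^2\rangle+O(\langle h_1f_*^3|\Lambda f|\rangle)$. The others are bounded by $\langle h_1f_*^2(|Y|^2+|Z'|^2+f_*|Z'|)\rangle$. This proves (16).

Since $f$ is band-limited, $f^2\lesssim K*f^2$, and (15) gives $\|f^2\|\lesssim\|q\|$. Taking $\delta_1=\infty$ in (16), we find
$$
\|f^2\|^2+\|q\|^2\lesssim\mathcal D.\tag{17}
$$

We now weight the wavenumbers. Let $\chi_0$ be a smooth bump equal to $1$ near zero, and let $\Delta$ be a small parameter. Put $\psi=\mu a$, where
$$
\mu(k)=\chi(k)\Big[1-\tfrac12k_*\alpha(k_*)^2\,(k-k_*)\,\chi_0\Big(\frac{k-k_*}\Delta\Big)\Big].\tag{18}
$$
Uniformly in $\Delta$, we have $\|\psi-f\|^2\lesssim\mathcal D$.

Let $\mathcal B=\{K*|\psi|>1\}$ be the region of large amplitude, and put $\psi_\flat=\psi\mathbf 1_{\mathcal B^c}$. Within unit distance of $\mathcal B^c$ we have $|\psi|+|\nabla\psi|\lesssim1$. Since $\mathbf 1_{\mathcal B}\lesssim(K*|f|)^4+(K*|\psi-f|)^2$, Eqs. (12) and (17) give
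$$
\langle(1+\psi^2)\mathbf 1_{\mathcal B}\rangle+\|\psi_\flat^2\|^2+\|\Lambda\psi_\flat\|^2+\|\psi_\flat-f\|^2\lesssim\mathcal D.\tag{19}
$$

The central construction is a truncation $\phi$ of $\psi$ that is uniformly small. We penalize concentration on many length scales, each with a small weight $\gamma\le1/2$. An exponent $m\ge4$ will be fixed first and $\gamma$ second, both depending only on $\sigma$. Implied constants do not depend on $\gamma$ or $\Delta$. Put
$$
s_0=\epsilon^{-1/8},\qquad s_1=\epsilon^{-1/2},\qquad\rho(s)=(\epsilon^{1/4}s)^{-\gamma},\qquad\delta=\epsilon^{\gamma/(32m)} .
$$
Then $\rho(s_0)=\delta^{-4m}$, while $\rho(s_1)\le\delta$ and $s_0^{-1/2}\le\delta$.

Let $W_s=(1+|x|^2/s)^{-20}$ and $A_s=W_s*\phi^2$. Let $H(A)=A^m$ for $A\le1$, and $H(A)=1+m(A-1)$ for $A>1$. At each time define
$$
\Phi(\psi)=\max_{|\phi|\le\delta}\int\Big[2\psi\phi-(1+\rho(s_1))\phi^2-\gamma\int_{s_0}^{s_1}\rho(s)H(A_s)\frac{ds}{s^2}\Big]dx.\tag{20}
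$$
The expression maximized is strongly concave. The maximizer $\phi$ is therefore unique, and $\Phi$ is continuously differentiable on $L^2$ with gradient $2\phi$ [12]. As $\Phi$ is bounded along the solution, $\langle\phi\,\partial_t\psi\rangle=0$.

The optimality condition says that $\phi$ is $h\psi$ clipped to $[-\delta,\delta]$, where
$$
h=\frac1{1+V},\qquad V=\rho(s_1)+\gamma\int_{s_0}^{s_1}W_s*b_s\,\frac{ds}{s^2},\qquad b_s=\rho(s)H'(A_s).\tag{21}
$$
The functions $V$, $h$ and $1-h$ are temperate with exponent $40$, and $|\nabla\sqrt h|\lesssim\delta$.

The use of many scales gives the key inequality
$$
b_s(x)\lesssim(1+d)\,V(x'),\qquad d=|x-x'|/\sqrt s.\tag{22}
$$
Indeed, let $s'\ge s(1+d)^2$. Then $A_{s'}\gtrsim A_s(x)$ on the disc of radius $\sqrt{s'}$ about $x'$. Integration over these $s'$ yields
$$
V(x')\ge\rho(s_1)+cH'(A_s(x))\big[\rho(s(1+d)^2)-\rho(s_1)\big]_+ ,
$$
and (22) follows because $H'\le m$ and $2\gamma\le1$.

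It follows that clipping occurs only in $\mathcal B$. Suppose that $|h\psi|\ge\delta$ at some $x\notin\mathcal B$. Then $|\phi|\gtrsim\delta$ on a disc of radius $c\delta$, so $A_{s_0}(x)\gtrsim\delta^4$. By (22), $V(x)\gtrsim\delta^{-4}$ and $|\psi(x)|\gtrsim\delta^{-3}$, a contradiction. Thus $\phi=h\psi_\flat$ off $\mathcal B$, and $h|\psi_\flat|\le\delta$ everywhere.

We claim that the cost of truncation satisfies
$$
\langle(\psi-\phi)\lambda\psi\rangle-\langle\phi\,\mathbf U\cdot\nabla\psi\rangle\ge-C\gamma(\mathcal V+X)-C\delta\mathcal D,\qquad\mathcal V=\langle V(1+V)\phi^4\rangle.\tag{23}
$$
Write $\psi=(1+V)\phi+\psi_e$. The remainder obeys $|\psi_e|\le|\psi|\mathbf 1_{\mathcal B}$, and it vanishes unless $|\phi|=\delta$.

Consider first the advective term of (23). Since $\psi_e\nabla\phi=0$ almost everywhere,
$$
\langle\phi\,\mathbf U\cdot\nabla\psi\rangle=\tfrac12\langle\phi^2\,\mathbf U\cdot\nabla V\rangle .
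$$
Incompressibility gives $\int A_s\mathbf U\cdot\nabla b_s\,dx=0$, and $|\nabla b_s|\lesssim s^{-1/2}b_s\mathbf 1_{A_s<1}$. The term is therefore at most, in absolute value,
$$
C\gamma\Big\langle\int_{\{s:\,A_s(x)<1\}}\frac{ds}s\,\frac{b_s(x)}s\int W_s(x-x')\phi^2(x')\frac{|\mathbf U(x')-\mathbf U(x)|}{\sqrt s}\,dx'\Big\rangle .
$$
Put $\nu=V\phi^2$ and $v_s=b_sA_s/s$. Let $\mathcal MF(x)$ be the supremum of the $L^{3/2}$ means of $F$ over discs centered at $x$. By the Hardy-Littlewood theorem, $\mathcal M$ is bounded on $L^2$, uniformly in the cell. By the Sobolev-Poincaré inequality on nested discs, the $L^6$ mean of $\mathbf U-\mathbf U(x)$ over a disc of radius $\ell$ about $x$ is $\lesssim\ell\,\mathcal M\nabla\mathbf U(x)$. Cauchy-Schwarz, (22) and Hölder's inequality now bound the coefficient of $ds/s$ by $C(v_s\mathcal M\nu)^{1/2}\mathcal M\nabla\mathbf U$.

To sum over scales, take $s\le s'$ with $A_{s'}<1$. Equation (22) gives $b_{s'}A_s/s\lesssim\mathcal M\nu$, and so
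$$
\min(v_s,v_{s'})\le v_{s'}^{1-1/m}v_s^{1/m}=\frac{b_{s'}A_s}s\Big(\frac s{s'}\Big)^{1-(1+\gamma)/m}\lesssim\Big(\frac s{s'}\Big)^{1/2}\mathcal M\nu .
$$
Compare each scale with one at which $v_s$ is at least half its supremum. This gives $\int v_s^{1/2}\,ds/s\lesssim(\mathcal M\nu)^{1/2}$. The advective term is thus $\lesssim\gamma\|\nu\|\,\|\nabla\mathbf U\|\le\gamma(\mathcal V+X)$.

For the linear term of (23) we use a weighted estimate of Davies type [13]. For $s\ge s_0$,
$$
W_s*(\phi\,\Lambda^2\phi)\ge s^{-1}\big(c_1A_s-C_1s\,\partial_sA_s\big).\tag{24}
$$
To prove it at $x=0$, put $F=W_s^{1/2}\phi$ and $\varrho=|x|^2/(s+|x|^2)$. With integrals over the plane, $A_s=\int F^2$ and $s\,\partial_sA_s=20\int\varrho F^2$.

We have $|\nabla\log W_s|^2\lesssim\varrho/s$, and the second derivatives of $\log W_s$ are $O(1/s)$. Taylor expansion inside the kernel of $\Lambda$ then gives
$$
\int\big|W_s^{\mp1/2}\Lambda(W_s^{\pm1/2}F)-\Lambda F\big|^2\lesssim\int(\varrho/s+s^{-2})F^2 .
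$$
The left side of (24) is the scalar product of these two conjugated expressions. It is therefore at least $\frac12\int|\Lambda F|^2-C\int(\varrho/s+s^{-2})F^2$.

It remains to use the uncertainty inequality $\int F^2\lesssim s\int|\Lambda F|^2+\int\varrho F^2$. The last term controls the region $|x|\ge\sqrt s$. The first controls the Fourier components with $|k-k_*|\ge c/\sqrt s$. The remaining components have at most a fraction $O(c)$ of their squared norm in $|x|\le\sqrt s$. To see this, split their annulus into four arcs, and on each use Bernstein's inequality along a transverse coordinate axis and Plancherel's theorem along the other. Taking $c$ small proves the inequality, and hence (24).

We now fix $m=\max(4,3C_1/c_1)$. Multiply (24) by $\gamma b_s/s^2$ and integrate by parts in $s$:
$$
\langle V\phi\,\Lambda^2\phi\rangle\ge\gamma\int_{s_0}^{s_1}\rho\,\big\langle c_1A_sH'(A_s)-3C_1H(A_s)\big\rangle\frac{ds}{s^3}-\gamma C_1\frac{\rho(s_1)}{s_1^2}\langle H(A_{s_1})\rangle .
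$$
Since $H(A)\lesssim A^2$, the last term is $O(\gamma\rho(s_1)\langle\phi^4\rangle)=O(\gamma\mathcal V)$. The bracket under the integral is nonnegative for $A_s\le1$, and at least $-CA_s$ otherwise.

When $A_s>1$, at least half of $A_s$ comes from points where $\phi^2>c/s$. Also $s^{-1}W_s*b_s\lesssim V$ by (22). The negative part is therefore at most
$$
C\gamma\Big\langle V\phi^2\int_{c/\phi^2}^\infty\frac{ds}{s^2}\Big\rangle\lesssim\gamma\mathcal V .
$$
By (19), $|\langle\psi_e\Lambda^2\phi\rangle|\lesssim\delta\mathcal D$. Consequently
$$
\langle(\psi-\phi)\Lambda^2\psi\rangle\ge\langle(V\phi+\psi_e)\Lambda^2\phi\rangle\ge-C\gamma\mathcal V-C\delta\mathcal D .
$$
Finally, $H'(A)\lesssim A$ gives $\|V-\rho(s_1)\|\lesssim\rho(s_0)s_1\|\phi^2\|$. Hence
$$
\epsilon'\langle(\psi-\phi)\psi\rangle\lesssim\epsilon\langle\psi^2\mathbf 1_{\mathcal B}+V\psi_\flat^2\rangle\lesssim\big[\epsilon+\rho(s_1)+\epsilon\rho(s_0)s_1\big]\mathcal D\lesssim\delta\mathcal D .
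$$
This completes the proof of (23).

We can now derive the balance of the critical mode. With $\zeta=\sqrt h\,\psi_\flat$ and a fixed exponent $C_0$, it reads
$$
\langle\phi\,\lambda\psi\rangle+\langle\phi\,\mathbf U\cdot\nabla\psi\rangle=-\langle\tilde y\cdot\mathcal Q\zeta^2\rangle+O(\Delta^{-C_0}\delta\mathcal D).\tag{25}
$$
We call errors of this size negligible. Multiply $\partial_t\psi+\lambda\psi=-\mu\mathcal E^*(\mathbf u\cdot\nabla\Psi)$ by $\phi$ and average. If $\mathbf u_o$ is the velocity in $\Psi_o$, the left side of (25) equals
$$
-\langle\phi\,[\mu\mathcal E^*,\mathbf U\cdot\nabla]\Psi_o\rangle-\big\langle\mathcal E\mu\phi\cdot(\mathbf u_o\cdot\nabla\mathbf U+\mathbf u_Y\cdot\nabla\Psi_o+\mathbf u_o\cdot\nabla Y)\big\rangle.\tag{26}
$$
After (11) and integration by parts, this is a trilinear form in $\phi$, $\Psi_o$ and $(\nabla\mathbf U,Y)$. Its kernel decays rapidly, and the finitely many moments we need are $O(\Delta^{-C_0})$.

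By Hölder's inequality and (19), the following replacements, made in order, cause negligible errors.

1. Replace $\Psi_o$ by $\mathcal E\psi_\flat$, using $|\phi|\le\delta$.
2. Replace $\phi$ by $h\psi_\flat$, using $\|\phi\mathbf 1_{\mathcal B}\|\lesssim\delta\mathcal D^{1/2}$ and $|\psi_\flat|\lesssim1$.
3. Replace the pair $(h\psi_\flat,\psi_\flat)$ by $(\zeta,\zeta)$, using $|\nabla\sqrt h|\lesssim\delta$.

Any such form in $\zeta$, $\Lambda\zeta$ and $(\nabla\mathbf U,Y)$ is also negligible. This follows from $\Lambda\zeta=\sqrt h\,\Lambda\psi_\flat+O(\delta K*|\psi_\flat|)$, from $h|\psi_\flat|\le\delta$, and from the temperateness of $h$. In particular, we may restrict both factors $\zeta$ to $\mathcal A$ by a smooth cutoff equal to $1$ near $k_*$.

Let $\mathbf k,\mathbf l$ be the wave vectors of these factors, and $\mathbf p=-\mathbf k-\mathbf l$ that of $\mathbf U$. The two mean flow terms in (26) have the combined symbol $-i(\hat{\mathbf U}\cdot\mathbf l)\Pi$, where
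$$
\Pi=\mu(k)\Sigma-\mu(l)+\tfrac12\mu(k)\alpha(k)\alpha(l)\,\mathbf l\cdot\mathbf p,
$$
$$
\Sigma=\tfrac12\big[e_w(k)e_w(l)+e_\vartheta(k)e_\vartheta(l)-\alpha(k)\alpha(l)\,\mathbf k\cdot\mathbf l\big].
$$
The function $\Sigma$ is symmetric and equals $1$ at $\mathbf p=0$. Since $\hat{\mathbf U}\cdot\mathbf k=-\hat{\mathbf U}\cdot\mathbf l$, only the antisymmetric part of $\Pi$ contributes. It has the form $(k^2-l^2)(\Pi_0+p^2\Pi_1)$, where $\Pi_0,\Pi_1$ are smooth functions of the lengths $k,l$. The slope in (18) was chosen so that
$$
\Pi_0(k_*,k_*)=\frac{\mu'(k_*)}{2k_*}+\frac{\alpha(k_*)^2}4=0 .
$$
Thus $\Pi_0$ is a smooth combination of $\Lambda(k)$ and $\Lambda(l)$, while $k^2-l^2=\mathbf p\cdot(\mathbf l-\mathbf k)$ puts a derivative on $\mathbf U$. In the $\Pi_1$ term, $p^2$ supplies the derivative and $k^2-l^2$ supplies the factor $\Lambda$. The work of the mean flow is therefore negligible.

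In the two terms with $Y$ we may replace $\mu$ by $1$, since $\mu-1$ contains a factor $\Lambda$. The first then vanishes by incompressibility. The second becomes $\langle Y\cdot B(\zeta)\rangle$, which by (13) equals $-\langle\tilde y\cdot\mathcal Q\zeta^2\rangle$ up to a negligible error. This proves (25).

To compare the two balances, set $\delta_1=\delta^{1/2}$. We claim that
$$
\|\mathcal Q\zeta^2-hh_1q\|^2\lesssim\delta\mathcal D,\qquad\mathcal V\lesssim\langle(1-h)h_1|q|^2\rangle+\delta\mathcal D.\tag{27}
$$
Let $\psi_*=(K*\psi_\flat^2)^{1/2}$ and $d_*=(K*(\psi_\flat-f)^2)^{1/2}$. We have $h\psi_*\lesssim\delta$, $h_1f_*\le\delta_1$ and $1-h_1\le f_*/\delta_1$. Hence
$$
\begin{aligned}
|\mathcal Q\zeta^2-h\mathcal Q\psi_\flat^2|&\lesssim\delta\psi_*^2,\\
h(1-h_1)|\mathcal Q\psi_\flat^2|&\lesssim(\delta/\delta_1)\psi_*f_*,\\
hh_1|\mathcal Q\psi_\flat^2-q|&\lesssim(\delta+\delta_1)d_* .
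\end{aligned}
$$
With (17) and (19), these give the first claim.

For the second, the integrand of $\mathcal V$ is at most $\delta^2\psi^2$ on $\mathcal B$ and equals $(1-h)\zeta^4$ elsewhere. Since $\psi$ is band-limited and $h$ is temperate,
$$
\zeta^2\lesssim K*\zeta^2+\delta K*|\psi-\psi_\flat| .
$$
Apply (15), square, and move $1-h$ through $K$. This gives $\mathcal V\lesssim\langle(1-h)|\mathcal Q\zeta^2|^2\rangle+\delta^2\mathcal D$, and the first claim implies the second.

We now return to the energy balance. Choose $\Delta=\delta^{1/(C_0+1)}$ and put $\eta=\Delta+\delta^{1/2}$. Since $c\Lambda^2-C\Delta\le1-\mu^2\le C(\Lambda^2+\Delta)$,
$$
\langle a\lambda a\rangle\ge\langle\psi\lambda\psi\rangle+c\|\Lambda^2a\|^2-C\eta\mathcal D .
$$
Inserting this, (23), (25) and (27) into (10) gives
$$
I+cX+\|y\|^2-\langle hh_1\tilde y\cdot q\rangle\le C\gamma(\mathcal V+X)+C\eta\mathcal D .
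$$
Subtract $\langle h_1(\tilde y-q)\cdot q\rangle$, which is $O(\delta_1\mathcal D)$ by (16), and complete the square with $\bar h=(1+h)h_1/2$. Because $h_1-\bar h^2\ge(1-h)h_1/2$, we obtain
$$
I+cX+\|y-\tilde y\|^2+\|\tilde y-\bar hq\|^2+\tfrac12\langle(1-h)h_1|q|^2\rangle\le C\gamma(\mathcal V+X)+C\eta\mathcal D .
$$
By (27), we can fix $\gamma$ so small that the terms $C\gamma(\mathcal V+X)$ are absorbed. Then $\eta$ is bounded by a positive power of $\epsilon$, and
$$
I+X+\|y-\tilde y\|^2+\|\tilde y-\bar hq\|^2\lesssim\eta\mathcal D.\tag{28}
$$

It remains to remove the cutoff $\bar h$. Let $\omega$ be any fixed smooth radial band-pass multiplier with $\omega(k_*)=0$. Then
$$
\langle(\omega\vartheta_1)^4\rangle\lesssim\eta^{1/2}\mathcal D.\tag{29}
$$
To see this, split $\omega$ with $\chi_0((k-k_*)/\Delta_1)$, where $\Delta_1=\eta^{1/4}$. The inner part is a multiplier applied to $f$, whose derivatives of order $n\le2$ have $L^2$ norm $O(\Delta_1^{3/2-n})$. By Plancherel and Cauchy-Schwarz, its kernel has $L^1$ norm $O(\Delta_1^{1/2})$. It therefore contributes $O(\Delta_1^2\mathcal D)$. The outer part is bounded pointwise and has mean square $O(X/\Delta_1^2)$. This proves (29).

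By (17) and (29), $\|f_*\Lambda f\|^2\lesssim\eta^{1/4}\mathcal D$. By (28), $Y$ differs from $L^{-1/2}\chi_2\mathcal P(\bar hq)$ by a field of mean square $O(\eta\mathcal D)$. Since $L^{-1/2}\chi_2\mathcal P(\bar hq)=O(h_1f_*^2)$, we get $\|f_*Y\|^2\lesssim\eta\mathcal D$. The same bound holds for $f_*Z'$ by (12).

Now use (16) once more, with $\delta_1=\infty$, to obtain $\langle(\tilde y-q)\cdot q\rangle=O(\eta^{1/8}\mathcal D)$. Together with (28), this gives $\langle(1-\bar h)|q|^2\rangle\lesssim\eta^{1/8}\mathcal D$, and so
$$
\|y-q\|^2\lesssim\eta^{1/8}\mathcal D.\tag{30}
$$
Thus the second harmonic of every solution is slaved, in mean square, to its order parameter.

The theorem follows. Neither $\mathcal Ea$ nor $L^{-1/2}q$ has vertical vorticity, so $\Omega\lesssim X+\|y-q\|^2$. Since $\mathcal D\lesssim\epsilon J$, this gives (5). Next, (10), (28) and (30) give
$$
\epsilon'\|a\|^2-\|\Lambda a\|^2=\|q\|^2+O(\eta^{1/16}\mathcal D).\tag{31}
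$$
By (8), the field $(k-k_c)\vartheta_1$ differs from $e_\vartheta(k_*)\sqrt{\tau_0}\,\xi_0^{-1}\Lambda a$ by a field of norm $O(X^{1/2})$. Therefore
$$
\tau_0\|\Lambda a\|^2=\xi_0^2\,\overline{(k-k_c)^2}\,\|a\|^2+O(\eta^{1/2}\mathcal D).
$$
Up to a constant factor, $\Theta=f+\omega\vartheta_1$ with $\omega$ as in (29), and this field has mean square $\|a\|^2(1+O(\epsilon^{1/2}))$. Equations (14), (17) and (29) then give
$$
\tau_0\|q\|^2=\bar g\,J\,\|a\|^2+O(\eta^{1/8}\mathcal D).
$$
Multiplying (31) by $\tau_0/\|a\|^2$ proves (4), with $\beta>0$ chosen so that $\eta^{1/16}\lesssim\epsilon^\beta$. ∎

In summary, we have proved a mean field relation between the convective current, the structure factor and a fourth moment of the order parameter for free-free convection near onset. It holds for all weak solutions, uniformly in the aspect ratio, and the vortex energy vanishes with an exponent strictly larger than $2$. Whether a particular chaotic state has a linear current is thereby reduced to two measurable properties, its spectral width and its flatness. It remains open to determine these for the state reached from random initial data, and to find the best exponent in (5).

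---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] A. Zippelius and E. D. Siggia, Phys. Fluids **26**, 2905 (1983); F. H. Busse and E. W. Bolton, J. Fluid Mech. **146**, 115 (1984).

[3] For a rigorous treatment, see A. Mielke, J. Nonlinear Sci. **7**, 57 (1997).

[4] H.-W. Xi, X.-J. Li and J. D. Gunton, *Direct Transition to Spatiotemporal Chaos in Low Prandtl Number Fluids*, arXiv:patt-sol/9610005.

[5] A. Schlüter, D. Lortz and F. Busse, J. Fluid Mech. **23**, 129 (1965); M. C. Cross, Phys. Fluids **23**, 1727 (1980).

[6] X.-J. Li, H.-W. Xi and J. D. Gunton, *Phenomenological Theory for Spatiotemporal Chaos in Rayleigh-Bénard Convection*, arXiv:patt-sol/9706007. Their Eq. (19) is the counterpart of our Eq. (4) within the model.

[7] L. N. Howard, J. Fluid Mech. **17**, 405 (1963); F. H. Busse, *ibid.* **37**, 457 (1969).

[8] Z. Ding, X. Jin, H. Li and B. Wen, arXiv:2612.03184.

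[9] G. Schneider, Z. Angew. Math. Phys. **45**, 433 (1994); T. Belin and G. Schneider, arXiv:2608.19035.

[10] F. P. Bretherton and C. J. R. Garrett, Proc. R. Soc. London A **302**, 529 (1968).

[11] For the use of auxiliary functions to bound time averages, see S. I. Chernyshenko, P. Goulart, D. Huang and A. Papachristodoulou, Phil. Trans. R. Soc. A **372**, 20130350 (2014).

[12] J. J. Moreau, Bull. Soc. Math. France **93**, 273 (1965).

[13] E. B. Davies, Amer. J. Math. **109**, 319 (1987).
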